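\documentclass[runningheads,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vr}{\mathbf{r}}

\begin{document}
\title{Constructing Equilibria of Prediction Markets via One Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We study prediction markets in which Alice trades, then Bob, then Alice again.
  Anunrojwong, Chen, Waggoner and Xu showed that the signaling scheme Alice would choose if she could commit is, up to any $\epsilon>0$, part of a perfect Bayesian equilibrium of the market without commitment.
  We give a short, self-contained proof that uses only properness of the scoring rule, continuity and compactness.
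  Bob's strategy and his off-path beliefs both come from minimizing one continuous function, and Alice's scheme is left unchanged.
\end{abstract}

\section{Introduction}\label{sec:intro}

A prediction market pays traders for improving a public forecast of an uncertain event.
In Hanson's \emph{scoring-rule market}~\cite{hanson}, each trader in turn replaces the current forecast and is paid the resulting change in its score.
A trader who moves once should report her belief.
A trader who will move again may do better by hiding what she knows, or by misleading the others and correcting them later.

\vspace{3mm}
\noindent{\bf The Alice-Bob-Alice (ABA) game and prior work.}
The smallest market with this tension has three rounds, taken by Alice, Bob and Alice.
Conditions under which Alice reveals everything or nothing in the first round were found for the log rule in~\cite{gaming,gao} and for general rules in~\cite{substitutes}.
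Kong and Schoenebeck~\cite{ks} studied the intermediate cases through a \emph{game with commitment}, in which Alice publicly binds herself to a signaling scheme.

Anunrojwong, Chen, Waggoner and Xu~\cite[Theorem~1]{acwx} connected the two games: for every $\epsilon>0$, the market has an $\epsilon$-perfect Bayesian equilibrium ($\epsilon$-PBE) in which Alice plays within $\epsilon$ of her optimal commitment.
This theorem is the reason that their algorithms for the commitment game say something about markets.
Their proof, the only one we know of, passes to a discretized market in which Bob's signal is announced, and invokes the existence of PBE in finite games.
It identifies Alice's equilibrium strategy there using a normalization lemma and a deviation lemma.
It then returns to the original market by a continuity lemma, and treats degenerate cases with a perturbation lemma from~\cite{ks}.

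\vspace{3mm}
\noindent{\bf Our Results.}
We prove this theorem directly (Theorem~\ref{thm:main}).
Let $v$ be Bob's utility under the optimal commitment.
By following her scheme, Alice holds Bob to at most $v$ in the market as well.
So we look for a strategy that earns Bob almost $v$ \emph{whatever Alice does}.
We obtain it as the truthful response to a fully mixed scheme that is nearly the worst possible for him (Lemma~\ref{lem:guarantee}).
Because that scheme is fully mixed, it also supplies his beliefs off the equilibrium path.

The argument needs no fixed-point or minimax theorem, no analysis of the equilibria of an auxiliary market, and no perturbation of Alice's scheme.
It does not require the optimal scheme to be unique, and it covers the log rule with its infinite scores.

Several ideas are borrowed.
From~\cite{acwx} we keep the constant-sum accounting, the use of finitely many reports, and the device of letting Bob reveal his signal through a tiny change in his report.
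That the Bayes response to a least favorable distribution is a minimax strategy is a classical principle; for scoring rules see Tops{\o}e~\cite{topsoe} and Gr\"unwald and Dawid~\cite{gd}.
Adding a small multiple of the norm so that a minimum is attained is the usual finite-dimensional route to Ekeland's principle~\cite{ekeland,hu}.
Using fully mixed strategies to settle off-path play goes back to Selten~\cite{selten}.
We prove the forms we need from scratch.

\section{Preliminaries}\label{sec:prelim}

\subsection{Signals and probabilities}
The event $E$, Alice's signal $A$ and Bob's signal $B$ take values in finite sets $\E,\A,\B$ and have a commonly known joint distribution $\mu$.
We discard signal values of probability zero, and assume $|\E|\ge2$ since otherwise all payoffs vanish.
A \emph{signaling scheme} on a finite set $\Sig$ is a function $\pi:\Sig\times\A\to[0,1]$ with $\sum_s\pi(s,a)=\mu(a)$ for all $a$.
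It defines a signal $S$ by $\Pr[s,a,b,e]=\pi(s,a)\,\mu(e,b\mid a)$.
We write $\vp_S$, $\vp_{S,B}$, $\vp_{A,B}\in\Delta(\E)$ for the posterior of $E$ given the subscripted signals.

\subsection{Prediction market model}

\paragraph{Proper scoring rules.}
A scoring rule gives the prediction $\vp\in\Delta(\E)$ a score $R(\vp,e)\in[-\infty,\infty)$ when $E=e$.
It is \emph{proper} if reporting the true distribution of $E$ maximizes the expected score.
We fix a proper rule whose expected score function $G(\vp)=\sum_e p_eR(\vp,e)$ is finite; here and below, terms of weight zero are omitted.
Thus $R(\vp,e)$ is finite whenever $p_e>0$.

In~\cite{acwx}, the convex function $G$ is differentiable and $R$ is given by Savage's formula~\cite{savage}
\begin{equation}\label{eq:savage}
  R(\vp,e)=G(\vp)+\langle\nabla G(\vp),\,\delta^e-\vp\rangle ,
\end{equation}
where $\delta^e$ is the point mass at $e$.
Such a rule is continuous in $\vp$, and this is all we need.
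So we assume only that \emph{each $R(\cdot,e)$ is continuous as a map into $[-\infty,\infty)$}.
This also allows the log rule $R(\vp,e)=\log p_e$.

\paragraph{The ABA market.}
The market opens at a prediction $\vp^0$.
Alice, knowing $A$, reports $\vp^1$.
Bob, knowing $B$ and $\vp^1$, reports $\vp^2$.
Alice then sees $\vp^2$ and reports $\vp^3$.
Round $t$ pays its trader $R(\vp^t,E)-R(\vp^{t-1},E)$.
The choice of $\vp^0$ only shifts Alice's utility, so we take it to be the prior of $E$.
For possibly randomized strategies $\sigma_A,\sigma_B$, the expected utilities are denoted $u_A(\sigma_A,\sigma_B)$ and $u_B(\sigma_A,\sigma_B)$.

\paragraph{Equilibrium in markets.}
At each information set, the player to move has a \emph{belief}: a distribution over those values of the opponent's signal that are compatible with the player's own.
It induces a belief about $E$ through $\mu(e\mid a,b)$.
Beliefs must follow Bayes' rule whenever the opponent's strategy gives the observed report positive conditional probability.
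Strategies and beliefs form an \emph{$\epsilon$-PBE} if no player can gain more than $\epsilon$ in expectation by deviating, either ex ante or from any information set onward, on or off the equilibrium path.
Scores of reports already made are sunk and are left out of this comparison.

\subsection{ABA game with commitment}
In this game Alice announces a scheme $\pi$, its signal $S$ is shown to Bob, and the three reports are $\vp_S$, $\vp_{S,B}$ and $\vp_{A,B}$.
Bob earns $u_B(\pi)$ and Alice earns $V-u_B(\pi)$, where
\[
  u_B(\pi)=\Ex\big[R(\vp_{S,B},E)-R(\vp_S,E)\big],
  \qquad
  V=\Ex\big[R(\vp_{A,B},E)-R(\vp^0,E)\big].
\]
A scheme is \emph{optimal} if it minimizes $u_B(\pi)$, and $v$ denotes the minimum.
In the market, Alice \emph{plays $\pi$} if she privately draws $S$ from $\pi$ and reports $\vp^1=\vp_S$.

\section{Equivalence with and without Commitment}\label{sec:equiv}

In this section, we first show that Bob can secure almost $v$ when Alice's report comes from a finite set.
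We then turn this guarantee into an equilibrium of the market.

\paragraph{Definitions.}
A \emph{menu} is a finite nonempty set $\M\subset\Delta(\E)$ of full-support predictions.
The signal $S$ of a scheme on $\M$ is itself a prediction, which need not equal $\vp_S$.
For positive weights $x:\M\times\A\to(0,\infty)$, let $\vq_x(\vr,b)\in\Delta(\E)$ give $e$ probability proportional to $\sum_a x(\vr,a)\,\mu(e,b\mid a)$.
When $x$ is a multiple of a scheme, this is Bob's posterior under that scheme given $S=\vr$ and $B=b$.

\begin{lemma}\label{lem:guarantee}
  For every menu $\M$ and every $\eta>0$, there is a scheme $\tau$ on $\M$ with positive entries such that, for the signal $S$ of any scheme $\pi$ on $\M$,
  \[
    \Ex\big[R(\vq_\tau(S,B),E)-R(S,E)\big]\ \ge\ v-\eta .
  \]
\end{lemma}

\begin{proof}
  For nonnegative weights $x$ and positive weights $y$ on $\M\times\A$, put
  \[
    L(x,y)=\sum_{\vr,a,b,e}x(\vr,a)\,\mu(e,b\mid a)\,
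    \big[R(\vq_y(\vr,b),e)-R(\vr,e)-v+\eta\big].
  \]
  We need $L(\pi,\tau)\ge0$ for all $\pi$.
  The function $L$ is finite and continuous, because $\vq_y(\vr,b)$ gives positive probability to every $e$ with $\mu(e,b)>0$.
  It is linear in $x$ and unchanged by rescaling $y$.
  For positive $x$, properness gives $L(x,y)\le L(x,x)$.

  Let $X$ be the set of all multiples $x=\lambda\pi$ of schemes on $\M$ such that every entry of $x$ is at least $1$.
  This set is nonempty and closed.
  Under such a scheme $\pi$ we have $\vq_x(S,B)=\vp_{S,B}$, and $\Ex R(S,E)\le\Ex R(\vp_S,E)$ by properness.
  Hence
  \[
    L(x,x)\ \ge\ \lambda\,\big(u_B(\pi)-v+\eta\big)\ \ge\ \lambda\eta\ =\ \eta\,\|x\|_1 .
  \]
  So $L(x,x)$ attains its minimum over $X$, say at $x=\lambda\tau$.

  Now take any scheme $\pi$ on $\M$ and any $t>0$.
  A mixture of schemes is a scheme, so $y=x+t\pi$ lies in $X$, and
  \[
    L(x,x)\ \le\ L(y,y)\ =\ L(x,y)+t\,L(\pi,y)\ \le\ L(x,x)+t\,L(\pi,y).
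  \]
  Thus $L(\pi,x+t\pi)\ge0$.
  Letting $t\to0$ gives $L(\pi,\tau)=L(\pi,x)\ge0$. \qed
\end{proof}

In the market, Bob will round Alice's report to a menu and answer as if it came from $\tau$.

\begin{theorem}\label{thm:main}
  For every optimal scheme $\pi^*$ and every $\epsilon>0$, the ABA market has an $\epsilon$-PBE in which Alice plays $\pi^*$.
\end{theorem}

\begin{proof}
  Let $\kappa$ be the smallest positive probability of an event $\{A=a\}$ or $\{\vp^1=\vp,\,B=b\}$ when Alice plays $\pi^*$.
  Set $\eta=\kappa\epsilon/3$.

  Say that $\vr$ \emph{covers} $\vp$ if $\vr$ has full support and $R(\vp,e)<R(\vr,e)+\eta$ for all $e$.
  By continuity, each $\vp$ is covered by all full-support predictions close enough to it, and each $\vr$ covers an open set.
  By compactness of $\Delta(\E)$, there is a menu $\M$ whose elements together cover all predictions.
  Let $\rho(\vp)$ be the first element of $\M$ that covers $\vp$.
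  Take $\tau$ from Lemma~\ref{lem:guarantee}.
  For the finitely many pairs $(\vr,b)\in\M\times\B$, choose \emph{distinct} predictions $\hat\vq(\vr,b)$ such that $\hat\vq(\vr,b)$ covers $\vq_\tau(\vr,b)$.

  \medskip\noindent\emph{Strategies and beliefs.}
  Define $(\sigma_A,\sigma_B)$ round by round.
  \begin{enumerate}
    \item Alice plays $\pi^*$.
    \item Given $(\vp^1,b)$, Bob reports $\hat\vq(\rho(\vp^1),b)$.
      If $(\vp^1,b)$ has positive probability, his belief is given by Bayes' rule.
      Otherwise it is the posterior of $A$ under $\tau$, given $S=\rho(\vp^1)$ and $B=b$.
    \item If Alice has signal $a$ and sees $\vp^2=\hat\vq(\vr,b)$ with $\mu(a,b)>0$, she believes $B=b$ and reports $\vp_{a,b}$.
      After any other $\vp^2$, she keeps the belief $\mu(\cdot\mid a)$ and reports $\vp_a$.
  \end{enumerate}
  Bob's report always identifies $B$, so Alice's beliefs also follow Bayes' rule wherever it applies.

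  \medskip\noindent\emph{Ex ante incentives.}
  For all strategies $\sigma_A'$ and $\sigma_B'$,
  \begin{equation}\label{eq:sandwich}
    u_B(\sigma_A,\sigma_B')\le v
    \qquad\text{and}\qquad
    u_B(\sigma_A',\sigma_B)\ge v-3\eta .
  \end{equation}
  The first bound is properness: against $\sigma_A$, Bob knows at most $(S,B)$, so he cannot beat the report $\vp_{S,B}$.
  For the second, the joint distribution of $(\rho(\vp^1),A)$ under $\sigma_A'$ is a scheme on $\M$, so Lemma~\ref{lem:guarantee} applies to it.
  Replacing $\vq_\tau$ by $\hat\vq$ costs Bob at most $\eta$, and so does replacing $R(\rho(\vp^1),E)$ by $R(\vp^1,E)$.

  The two players' payments add up to $R(\vp^3,E)-R(\vp^0,E)$.
  By properness this has expectation at most $V$, with equality under $(\sigma_A,\sigma_B)$, where $\vp^3=\vp_{A,B}$.
  So \eqref{eq:sandwich} gives
  \begin{align*}
    u_A(\sigma_A',\sigma_B)&\ \le\ V-v+3\eta\ \le\ u_A(\sigma_A,\sigma_B)+3\eta,\\
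    u_B(\sigma_A,\sigma_B')&\ \le\ v\ \le\ u_B(\sigma_A,\sigma_B)+3\eta .
  \end{align*}
  Hence neither player can gain more than $3\eta=\kappa\epsilon\le\epsilon$ ex ante.

  \medskip\noindent\emph{Incentives at each information set.}
  Alice's information sets in round~1, and Bob's on-path ones, are each reached with probability at least $\kappa$.
  If a player could gain more than $\epsilon$ from one of them, then deviating only from that set onward would gain more than $\kappa\epsilon$ ex ante, which is impossible.
  Off the path, Bob's belief about $E$ is $\vq_\tau(\rho(\vp^1),b)$.
  His report covers this belief, so by properness he can gain at most $\eta$.
  In round~3, Alice always reports her belief and can gain nothing. \qed
\end{proof}

\begin{remark}
  Two conventions that we share with the proof in~\cite{acwx} can be dropped.

  First, schemes were taken to be finite.
  Suppose an optimal $\pi^*$ has countably many signals, and keep finitely many of total probability at least $1-\epsilon$.
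  To each remaining signal attach the vector consisting of the posterior of $A$ and Bob's conditional utility.
  The mean of an integrable random vector in $\RR^n$ is a finite convex combination of its values, so the remaining probability can be moved onto finitely many of these signals without changing the mean.
  The result is a finite optimal scheme within $\epsilon$ of $\pi^*$ in total variation, and Theorem~\ref{thm:main} applies to it.

  Second, a proper rule with differentiable $G$ may fall below \eqref{eq:savage} at pairs $(\vp,e)$ with $p_e=0$.
  Such scores never occur in Lemma~\ref{lem:guarantee}, and the proof of the theorem is unchanged if ``covers'' is defined using \eqref{eq:savage}.
\end{remark}

\section{Conclusion and Directions}\label{sec:conclusion}
The market reproduces the commitment outcome because each player can enforce it alone, up to a small error: Alice can hold Bob to $v$, and Bob can secure almost $v$ while revealing his signal.
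Bob's strategy depends on $\pi^*$ only through the accuracy $\eta$.

One direction is computational.
The minimization in Lemma~\ref{lem:guarantee} is convex, but the menu may be very large, and it would be useful to know when Bob's strategy can be found efficiently.
Another is to treat longer markets, such as Alice-Bob-Alice-Bob.
There Bob also has a reason to withhold information, so a truthful reply to a fixed scheme need not be nearly optimal for him.

\begin{thebibliography}{99}

\bibitem{acwx}
Anunrojwong, J., Chen, Y., Waggoner, B., Xu, H.:
Computing equilibria of prediction markets via persuasion.
In: Web and Internet Economics (WINE) (2019). Full version: arXiv:2009.03607 (2020)

\bibitem{gaming}
Chen, Y., Dimitrov, S., Sami, R., Reeves, D.M., Pennock, D.M., Hanson, R.D., Fortnow, L., Gonen, R.:
Gaming prediction markets: equilibrium strategies with a market maker.
Algorithmica \textbf{58}, 930--969 (2010)

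\bibitem{substitutes}
Chen, Y., Waggoner, B.:
Informational substitutes.
In: Foundations of Computer Science (FOCS) (2016). arXiv:1703.08636

\bibitem{ekeland}
Ekeland, I.:
On the variational principle.
J. Math. Anal. Appl. \textbf{47}, 324--353 (1974)

\bibitem{gao}
Gao, X.A., Zhang, J., Chen, Y.:
What you jointly know determines how you act: strategic interactions in prediction markets.
In: ACM Conference on Electronic Commerce (EC) (2013)

\bibitem{gd}
Gr\"unwald, P.D., Dawid, A.P.:
Game theory, maximum entropy, minimum discrepancy and robust Bayesian decision theory.
Ann. Statist. \textbf{32}, 1367--1433 (2004)

\bibitem{hanson}
Hanson, R.:
Combinatorial information market design.
Information Systems Frontiers \textbf{5}, 107--119 (2003)

\bibitem{hu}
Hiriart-Urruty, J.-B.:
A short proof of the variational principle for approximate solutions of a minimization problem.
Amer. Math. Monthly \textbf{90}, 206--207 (1983)

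\bibitem{ks}
Kong, Y., Schoenebeck, G.:
Optimizing Bayesian information revelation strategy in prediction markets: the Alice Bob Alice case.
In: Innovations in Theoretical Computer Science (ITCS) (2018)

\bibitem{savage}
Savage, L.J.:
Elicitation of personal probabilities and expectations.
J. Amer. Statist. Assoc. \textbf{66}, 783--801 (1971)

\bibitem{selten}
Selten, R.:
Reexamination of the perfectness concept for equilibrium points in extensive games.
Internat. J. Game Theory \textbf{4}, 25--55 (1975)

\bibitem{topsoe}
Tops{\o}e, F.:
Information-theoretical optimization techniques.
Kybernetika \textbf{15}, 8--27 (1979)

\end{thebibliography}
\end{document}
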